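# Deciding Whether a Graph Has Outerthickness Two Is NP-Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that it is NP-complete to decide whether a graph is the union of two outerplanar graphs. Lee, Liu, and Tsai (2026) established hardness for $k\ge3$ parts and left $k=2$ open.

More generally, let $P_{\mathcal F,k}$ be the problem of covering the edges of a graph by $k$ members of a class $\mathcal F$. We show that $P_{\mathcal F,k}$ is NP-hard for every $k\ge 2$, even on graphs of bounded maximum degree, whenever (a) $\mathcal F$ is nowhere dense, (b) $\mathcal F$ contains the edgeless graphs and is closed under 1-sums, and (c) some member of $\mathcal F$ has a cycle. In particular:

- The theorem of Lee, Liu, and Tsai holds for $k=2$, for every class to which it applies.
- For a hereditary nowhere dense class closed under 1-sums and any $k\ge2$, the problem is polynomial-time solvable if all members are forests, and NP-hard otherwise.

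These results follow from one gap theorem. A special case states that, for every $t$, it is NP-hard to distinguish unions of two graphs with no cycle longer than three from graphs that are not unions of two $K_t$-minor-free graphs.

## 1 Introduction

The *thickness* of a graph is the least number of planar graphs into which its edges can be partitioned. The *outerthickness*, introduced by Guy (1974) [6], is the corresponding number for outerplanar graphs. Mansfield (1983) [12] showed that recognizing graphs of thickness two is NP-complete. Gonçalves (2005) [5] showed that two outerplanar parts suffice for every planar graph.

For general graphs, Lee, Liu, and Tsai (2026) [11] proved that deciding whether the outerthickness is at most $k$ is NP-complete for each $k\ge 3$. Their hardness theorem applies to every class, other than the class of all graphs, that contains a triangle and is closed under topological minors and 1-sums. They reduce from $k$-edge-coloring, which is easy for $k=2$, and they posed that case as an open problem.

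Subsequently, Bibrowski and Masařík (2026) [2] settled $k=2$ for the smallest of these classes, even on inputs of maximum degree 9. That class consists of the *triangular forests*, the graphs with no cycle of length at least four. Their proof forces a monochromatic cycle of length at least four, which is no obstruction for outerplanar graphs. They left open the extension to the other classes, and to outerthickness in particular.

We answer both questions, starting with the following problem.

**Problem 1 (Outerthickness).**

- **Input:** A simple graph $G$ and an integer $k\ge1$.
- **Question:** Can $E(G)$ be partitioned into $k$ sets, each forming an outerplanar graph?

**Theorem 2.** *Outerthickness is NP-complete for every fixed $k\ge2$.*

For a graph class $\mathcal F$, the problem $P_{\mathcal F,k}$ asks whether $E(G)=E_1\cup\dots\cup E_k$ with $(V(G),E_i)\in\mathcal F$ for all $i$. Our results hold whether or not the sets $E_i$ are required to be disjoint.

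A *1-sum* of two disjoint graphs is formed by identifying a node of one with a node of the other. An *$r$-short subdivision* of $K_t$ replaces its edges by internally disjoint paths of length at most $r$. A class is *nowhere dense* [15] if for every $r$ there is a $t$ such that no member has an $r$-short subdivision of $K_t$ as a subgraph. Every class that excludes a topological minor is nowhere dense.

**Theorem 3.** *Let $\mathcal F$ be a graph class such that*

- *(a) $\mathcal F$ is nowhere dense,*
- *(b) $\mathcal F$ contains all edgeless graphs and is closed under 1-sums, and*
- *(c) some member of $\mathcal F$ contains a cycle.*

*Then $P_{\mathcal F,k}$ is NP-hard for every fixed $k\ge2$, even on graphs whose maximum degree is bounded by a constant depending on $\mathcal F$ and $k$.*

The hypotheses of [11] imply (a)–(c). Theorem 3 also covers classes that contain no triangle, and classes that are not closed under taking subgraphs.

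We derive it from a stronger statement. For a graph $B$, a *$B$-forest* is a graph obtained from an edgeless graph by zero or more 1-sums with copies of $B$.

**Theorem 4.** *Fix $k\ge2$ and a graph $B$ that contains a cycle. There is an integer $r$ such that, for every $t$ and some $\Delta=\Delta(k,B,t)$, it is NP-hard to distinguish the following cases for a graph $G$ of maximum degree at most $\Delta$.*

- ***Yes:*** *$E(G)$ can be partitioned into $k$ spanning $B$-forests.*
- ***No:*** *In every cover of $E(G)$ by $k$ sets, some set contains an $r$-short subdivision of $K_t$.*

*Consequently, $P_{\mathcal F,k}$ is NP-hard for every nowhere dense class $\mathcal F$ that contains all $B$-forests.*

The last assertion requires no closure property of $\mathcal F$. With $B=K_3$ it applies, for example, to toroidal graphs and to apex graphs, which are not closed under 1-sums.

For *hereditary* classes, those closed under induced subgraphs, we obtain a dichotomy.

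**Corollary 5.** *Let $\mathcal F$ be hereditary, nowhere dense, and closed under 1-sums, and let $k\ge2$. Then $P_{\mathcal F,k}$ is in P if every member of $\mathcal F$ is a forest, and is NP-hard otherwise.*

The *uncrossed number* [7] of a graph is the least number of drawings of it such that each edge is uncrossed in at least one of them. Balko et al. [1] reduced outerthickness to this parameter, and the case of two drawings was raised in [2].

**Corollary 6.** *For every fixed $k\ge2$, deciding whether the uncrossed number is at most $k$ is NP-hard, even on graphs of bounded maximum degree.*

We use three ideas from [11]: special nodes that no monochromatic path may join, triangles through such nodes that enforce a proper edge-coloring, and a labeling that distinguishes nearby objects. Encoding a truth value by whether two colors agree goes back to Holyer [8]. The first new ingredient is a variable gadget that works with two colors. The second is to overlay many copies of the instance, in place of the edge-maximal auxiliary graph of [11]. The overlay is what produces the gap in Theorem 4.

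| $\mathcal F$ | (a) | (b) | (c) | $k=2$ | each $k\ge3$ |
|---|:-:|:-:|:-:|---|---|
| forests | Y | Y | N | P [3] | P [3] |
| pseudoforests | Y | N | Y | P [3] | P [3] |
| arboricity at most 2 | N | Y | Y | P [3] | P [3] |
| triangular forests | Y | Y | Y | NP-hard [2] | NP-hard [11] |
| planar graphs | Y | Y | Y | NP-hard [12] | NP-hard [11] |
| cacti | Y | Y | Y | **NP-hard** | NP-hard [11] |
| outerplanar graphs | Y | Y | Y | **NP-hard** | NP-hard [11] |
| treewidth at most $w$, for $w\ge2$ | Y | Y | Y | **NP-hard** | NP-hard [11] |
| bipartite planar graphs | Y | Y | Y | **NP-hard** | **NP-hard** |
| eulerian planar graphs | Y | Y | Y | **NP-hard** | **NP-hard** |
| toroidal graphs; apex graphs | Y | N | Y | **NP-hard** | **NP-hard** |

*Table 1. The bold entries follow from Theorem 4. Members of all classes may be disconnected.*

The first three rows of Table 1, which are examples from [11], show that no condition can be deleted from Theorem 3 unless P = NP. The third row also shows that (a) cannot be replaced by bounded arboricity. The range of $k$ cannot be extended either, since $P_{\mathcal F,1}$ is just membership testing.

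### 1.1 Paper Organization

Section 2 fixes notation and states the results we use. Section 3 gives the basic reduction and proves Theorem 2. Section 4 builds on that reduction to prove Theorems 3 and 4 and the corollaries. Section 5 closes with remarks.

## 2 Preliminaries

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. A *$k$-coloring* of $G$ is any map $E(G)\to[k]$. It is *proper* if edges with a common end have different colors. A node *misses* a color if no edge at that node has the color.

A *formula* is a CNF formula in which every clause has one to three literals, on distinct variables, and every variable occurs in at most five clauses. We write $\operatorname{unsat}(\Phi)$ for the least number of clauses of $\Phi$ violated by an assignment.

**Theorem 7 (Bounded-occurrence satisfiability).**

1. *(Tovey [16]) Deciding whether a formula is satisfiable is NP-hard.*
2. *(Feige [4]) For some $\varepsilon_0>0$, it is NP-hard to distinguish satisfiable formulas from formulas $\Phi$ with $\operatorname{unsat}(\Phi)\ge\varepsilon_0m$, where $m$ is the number of clauses.*

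**Theorem 8 (Kővári, Sós, and Turán [10]).** *For every $\delta>0$ and integer $T$ there is a $q$ such that every bipartite graph with $q$ nodes on each side and at least $\delta q^2$ edges contains $K_{T,T}$.*

A *linked graph* $\Gamma$ is a union of edge-disjoint subgraphs, called *links*, together with a set $W$ of nodes, called *terminals*, such that each link contains at most one terminal. Terminals are therefore pairwise non-adjacent. A *terminal edge* is an edge with an end in $W$. To *attach a pendant terminal* to a non-terminal $y$ is to add a new terminal adjacent only to $y$; the new edge is a link.

In a $k$-coloring of $\Gamma$, a *conflict* is a monochromatic path that joins two distinct terminals and has no terminal as an inner node. Let $\mu_r(\Gamma)$ be the minimum, over all $k$-colorings, of the number of conflicts of length at most $r$. These colorings need not be constant on links.

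A *$k$-rooting* of $\Gamma$ gives each link a color in $[k]$ and chooses one of its nodes as its *root*. The other nodes of the link are its *children*. We require that

- **(R1)** no terminal is a child of any link;
- **(R2)** no node is a child of two links of the same color;
- **(R3)** the nodes can be ordered so that the root of each link precedes its children.

## 3 NP-Hardness of Outerthickness

Fix $k\ge2$ and let $\Phi$ be a formula. We build a linked graph $\Gamma_\Phi$ that has a $k$-rooting if $\Phi$ is satisfiable, and has a short conflict in every $k$-coloring otherwise (Lemma 10). Gluing copies of $\Gamma_\Phi$ along their terminals then proves Theorem 2.

We use two *connectors*. Each has two non-adjacent nodes $a,b$ of degree $k-1$, called its *ports*.

- $Q^{=}$ is $K_{k,k}$ with one edge $\{a,b\}$ removed.
- $Q^{\ne}$ is $K_{k,k}$ with two edges $\{a,c\}$ and $\{b,c\}$ removed.

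In a proper $k$-coloring, the ports of $Q^=$ miss the same color and the ports of $Q^{\ne}$ miss different colors. There is no other restriction on these colors (Proposition 13).

The graph $\Gamma_\Phi$ is built as follows.

**Occurrences.** For each occurrence $o$ of a variable in a clause, create a triangle on new nodes $p_o,u_o,v_o$. This triangle is a link, called the *switch* of $o$. Attach $k-1$ pendant terminals to $u_o$.

**Clauses.** Let $C$ be a clause with occurrences $o_1,\dots,o_s$. For each $j<s$, add a copy of $Q^=$ with ports $v_{o_j}$ and $p_{o_{j+1}}$. Also add a copy of $Q^{\ne}$ with ports $v_{o_s}$ and $p_{o_1}$. All other nodes of these connectors are new. Let $D_C$ be the union of these $s$ disjoint connectors.

For each edge $e$ of $D_C$, add a terminal $w_e$ adjacent to both ends of $e$. The resulting triangle is a link. Attach two pendant terminals to the node $c$ of $Q^{\ne}$. Let $W_C$ be the set of terminals added for $C$ in this step.

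**Variables.** List the occurrences of a variable $x$ with the negative ones first. In this list, replace each negative occurrence $o$ by the pair $v_o,u_o$ and each positive occurrence $o$ by the pair $u_o,v_o$. Join consecutive nodes that belong to different occurrences by an edge. Each such edge is a link, called a *bridge*. The list now forms a path, the *spine* of $x$; see Figure 1.

```
    p1           p2           p3
   /  \         /  \         /  \
 v1----u1 --- u2----v2 --- u3----v3
 negative     positive     positive
```

*Figure 1. The switches and bridges of a variable with three occurrences. The bottom path is the spine.*

Every switch node has exactly $k-1$ terminal neighbors, and every other non-terminal has exactly $k$. The graph has maximum degree at most $2k+1$, and its size is linear in the number of clauses.

The following observation explains the role of rootings.

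**Observation 9.** *Suppose that $\Gamma$ has a $k$-rooting.*

1. *For each color $i$, the spanning subgraph formed by the links of color $i$ arises from an edgeless graph by successive 1-sums with these links.*
2. *Every simple linked graph obtained from disjoint copies of $\Gamma$ by identifying terminals with one another has a $k$-rooting.*

*Proof.* For (1), start with the nodes that are children of no link of color $i$. Add the links of color $i$ in the order of their roots given by (R3). When a link is added, its root is already present, being either a starting node or a child of an earlier link. None of its children is present, by (R2). Hence the addition is a 1-sum.

For (2), keep all colors and roots. By (R1), no child takes part in an identification, so (R1) and (R2) persist. For (R3), list all terminals first, followed by the non-terminals of each copy in their old order. ∎

We now prove the main lemma.

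**Lemma 10.** *If $\Phi$ is satisfiable, then $\Gamma_\Phi$ has a $k$-rooting. For every $\Phi$, we have $\mu_{13}(\Gamma_\Phi)\ge\operatorname{unsat}(\Phi)/72$.*

*Proof.* Fix a satisfying assignment. We first reserve a color $f(y)$ for each switch node $y$. In a clause with occurrences $o_1,\dots,o_s$, choose $j$ such that the literal at $o_j$ is true, and set

$$
f(p_{o_i})=f(u_{o_i})=\begin{cases}1&\text{if } i\le j,\\2&\text{if } i>j,\end{cases}
\qquad
f(v_{o_i})=\begin{cases}1&\text{if } i<j,\\2&\text{if } i\ge j.\end{cases}
$$

Thus $f(p_o)=f(u_o)$ always, and $f(p_o)=f(v_o)$ whenever the literal at $o$ is false. The ports of each $Q^=$ receive equal values, and those of each $Q^{\ne}$ receive different values. By Proposition 13, each $D_C$ has a proper $k$-coloring in which every port $y$ misses $f(y)$.

Root every link that contains a terminal at that terminal. Give the triangle through $w_e$ the color of $e$. Give the two pendant links at each node $c$ the two colors that $c$ misses in its connector. Give the pendant links at $u_o$ the $k-1$ colors other than $f(u_o)$. So far (R2) holds, and no switch node $y$ is a child of a link of color $f(y)$.

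It remains to treat the switches and bridges of each variable $x$. Let $\rho_x$ be the last node of the spine if $x$ is true, and the first node if $x$ is false. Measure distances in the graph formed by the switches and bridges of $x$, and root each of these links at its node nearest to $\rho_x$. Every switch node is then a child of at most one of these links.

The children of the switch of $o$ are $p_o,u_o$ if the literal at $o$ is true, and $p_o,v_o$ if it is false. In both cases the two children have the same value of $f$, and we give the switch that color. A bridge with child $y$ gets color $f(y)$. Now (R1) and (R2) hold. For (R3), list the terminals first, then the switch nodes of each variable $x$ by distance from $\rho_x$, and then all remaining nodes. This proves the first assertion.

For the second assertion, fix any $k$-coloring of $\Gamma_\Phi$. Call a port $y$ of $D_C$ *full* if, for every color, there is a path of that color and of length at most 2 from $y$ to $W_C$. Call an occurrence $o$ *open* if $p_o$ or $v_o$ is full.

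**Claim 11.** *If a clause $C$ has no open occurrence, then some conflict of length at most 3 passes through a node of $D_C$.*

*Proof.* Suppose that there is no such conflict. Then the terminal edges at each node of $D_C$ have distinct colors. Hence all $k$ colors appear on the terminal edges of a non-port. At a port $y$, exactly one color is absent from the terminal edges; call it $\lambda(y)$.

Let $e=\{y,z\}$ be an edge of $D_C$, of color $i$. No edge of $D_C$ joins two ports, so we may assume that $z$ is not a port. Then $z$ has a terminal edge of color $i$. So does $y$, since otherwise $y$ would be a full port. These two terminal edges end at the same terminal, since otherwise they would form a conflict with $e$. The only common terminal neighbor of $y$ and $z$ is $w_e$, so the triangle through $w_e$ is monochromatic.

It follows that $D_C$ is properly colored and that each port $y$ misses $\lambda(y)$ in $D_C$. By Proposition 13,

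$$
\lambda(v_{o_j})=\lambda(p_{o_{j+1}})\ \text{ for } j<s,
\qquad\text{and}\qquad
\lambda(v_{o_s})\ne\lambda(p_{o_1}).
$$

Therefore $\lambda(p_o)\ne\lambda(v_o)$ for some occurrence $o$ in $C$. Let $i$ be the color of the switch edge $\{p_o,v_o\}$. If $i=\lambda(p_o)$, then $v_o$ has a terminal edge of color $i$, so $p_o$ is full. Likewise, if $i=\lambda(v_o)$, then $v_o$ is full. Otherwise both nodes have terminal edges of color $i$. They have no common terminal neighbor, so we obtain a conflict of length 3. Each case is a contradiction. ◁

**Claim 12.** *If a variable $x$ has both an open negative occurrence and an open positive occurrence, then some conflict of length at most 13 passes through a switch node of $x$.*

*Proof.* Let $o$ be the negative occurrence and $o'$ the positive one, in clauses $C$ and $C'$. Choose a path $Y=(y_0,\dots,y_h)$ in which $y_0\in\{p_o,v_o\}$ and $y_h\in\{p_{o'},v_{o'}\}$ are full, and $(y_1,\dots,y_{h-1})$ is the part of the spine from $u_o$ to $u_{o'}$. At most three occurrences lie between $o$ and $o'$, so $h\le9$.

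The occurrences of $x$ lie in distinct clauses. Hence the inner nodes of $Y$ avoid $D_C$ and $D_{C'}$. For the same reason, the sets $W_C$, $W_{C'}$, and the terminal neighborhoods of $y_1,\dots,y_{h-1}$ are pairwise disjoint.

If two terminal edges at an inner node of $Y$ have the same color, we are done. So assume that at each inner node exactly one color is absent from the terminal edges.

Split $Y$ into its maximal monochromatic segments, and let $d$ be their number. Assign $y_0$ to the first segment and $y_h$ to the last. Each of the $d-1$ nodes where the color changes has a terminal edge in the color of at least one of its two segments. Assign it to such a segment.

We have assigned $d+1$ nodes to $d$ segments, so some segment receives both of its ends. Extend this segment at both ends to terminals, in its own color. At an inner node of $Y$, use a terminal edge. At $y_0$ or $y_h$, use the path given by fullness; its middle node, if any, lies in $D_C$ or $D_{C'}$, respectively. By the disjointness noted above, the result is a conflict. Its length is at most $2+9+2=13$. ◁

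Set a variable to true exactly when it has an open positive occurrence, and consider a violated clause $C$. If $C$ has no open occurrence, charge it to a conflict given by Claim 11. Otherwise $C$ has an open occurrence whose literal is false. That occurrence must be negative, and its variable must also have an open positive occurrence. Charge $C$ to a conflict given by Claim 12 for that variable.

A conflict of length at most 13 has at most 12 inner nodes. Each of them lies in at most one graph $D_C$, and is a switch node of at most one variable. So the conflict is charged at most $12\cdot(1+5)=72$ times. At least $\operatorname{unsat}(\Phi)$ clauses are violated, and the lemma follows. ∎

*Proof of Theorem 2.* The problem is in NP because outerplanarity can be tested in linear time [13]. For hardness we use Theorem 7(1). Let $W$ be the terminal set of $\Gamma_\Phi$. Form $G$ from $k|W|^2$ disjoint copies of $\Gamma_\Phi$ by identifying, for each $w\in W$, all copies of $w$. The graph $G$ is simple because terminals are non-adjacent, and it can be built in polynomial time.

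If $\Phi$ is satisfiable, then Lemma 10 and Observation 9 partition $G$ into $k$ graphs built from isolated nodes by 1-sums with edges and triangles. These graphs are outerplanar.

If $\Phi$ is unsatisfiable, then every $k$-coloring of $G$ has a conflict in each copy, by Lemma 10. Since $k|W|^2>2k\binom{|W|}{2}$, three copies have conflicts with the same color and the same ends. These three paths are internally disjoint, and each has length at least 2. They form a monochromatic subdivision of $K_{2,3}$, which is not outerplanar. ∎

### 3.1 Proofs of Deferred Claims

**Proposition 13.** *Let $\alpha,\beta\in[k]$. A proper $k$-coloring in which $a$ misses $\alpha$ and $b$ misses $\beta$ exists for $Q^=$ if and only if $\alpha=\beta$, and for $Q^{\ne}$ if and only if $\alpha\ne\beta$.*

*Proof.* Each color class of a proper coloring is a matching. Hence each color is missed by equally many nodes on the two sides of the bipartition. A node of degree $k$ misses no color.

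In $Q^=$, only $a$ and $b$ miss a color, and they lie on opposite sides. So they miss the same one. In $Q^{\ne}$, the nodes $a$ and $b$ lie on one side, and only $c$ misses colors on the other. So no color is missed by both $a$ and $b$.

Conversely, take a proper $k$-coloring of $K_{k,k}$. Permute the colors so that $\{a,b\}$ has color $\alpha=\beta$, or so that $\{a,c\}$ and $\{b,c\}$ have the distinct colors $\alpha$ and $\beta$. Then remove these edges. ∎

## 4 NP-Hardness of $\mathcal F$-Thickness

Fix $k\ge2$ and a graph $B$ whose shortest cycle has length $g$. We prove Theorem 4 in two steps. First we turn every link of $\Gamma_\Phi$ into a copy of $B$. Then we overlay a constant number of copies of the result, so that their conflicts combine into a subdivision of $K_t$.

**Lemma 14.** *Given a formula $\Phi$ with $m$ clauses, one can construct in polynomial time a linked graph $\Gamma^B_\Phi$, with $O(m)$ nodes and maximum degree $O(1)$, such that*

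1. *every link is a copy of $B$;*
2. *if $\Phi$ is satisfiable, then $\Gamma_\Phi^B$ has a $k$-rooting;*
3. *$\mu_{r_0}(\Gamma^B_\Phi)\ge\gamma\cdot\operatorname{unsat}(\Phi)$, where $r_0=13\cdot2^{g-3}$.*

*The constant $\gamma>0$ and the implicit constants depend only on $k$ and $B$.*

*Proof.* Let $\Gamma$ be a linked graph whose links are edges and cycles. Define $\Gamma^+$ as follows. In each cycle link, choose an edge with no terminal end, subdivide it by a new node $z$, and attach $k-1$ pendant terminals to $z$. The lengthened cycle remains a link.

Any $k$-rooting of $\Gamma$ extends to $\Gamma^+$. Indeed, let $z$ be a child of its cycle, root its pendant links at their terminals, and give them the other $k-1$ colors. In the order required by (R3), put the new terminals first and the nodes $z$ last.

**Claim 15.** *We have $\mu_{2r}(\Gamma^+)\ge\mu_r(\Gamma)/M$, where $M$ depends only on $k$, $r$, and an upper bound on the maximum degree of $\Gamma$.*

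*Proof.* Fix a $k$-coloring of $\Gamma^+$. We define a coloring of $\Gamma$ in which unsubdivided edges keep their colors. If $e$ was subdivided by $z$, choose two edges of equal color among the $k+1$ edges at $z$, and give $e$ that color. Call $e$ *intact*, *broken*, or *bad* according as zero, one, or two of the chosen edges are pendant.

Let $P$ be a conflict in $\Gamma$, of color $i$ and length at most $r$. If $P$ has a bad edge, the two chosen edges form a conflict of length 2 in $\Gamma^+$.

Otherwise, let $j$ be the number of broken edges of $P$. Removing them leaves $j+1$ subpaths, some possibly single nodes. Each corresponds to a path of color $i$ in $\Gamma^+$. Every broken edge supplies a path of color $i$ and length 2 from one of its ends to a new terminal. Together with the ends of $P$, this gives $j+2$ distinct terminals, each lying on or joined to one of the $j+1$ subpaths. Two of them belong to the same subpath, and this yields a conflict in $\Gamma^+$. Its length is at most $2r$, since each edge of $P$ contributes at most two edges.

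In both cases, the new conflict lies within distance 2 of $V(P)$ in $\Gamma^+$. As degrees and path lengths are bounded, each conflict of $\Gamma^+$ arises in this way from a bounded number of paths $P$. There are at least $\mu_r(\Gamma)$ choices of $P$, and the claim follows. ◁

Starting from $\Gamma_\Phi$, apply the operation $\Gamma\mapsto\Gamma^+$ exactly $g-3$ times. Every link is now an edge or a cycle of length $g$. Both occur as induced subgraphs of $B$, because a shortest cycle has no chord. Extend each link to a copy of $B$, using new non-terminal nodes that belong to this link only. Every added edge has a new end, so the graph stays simple. This is $\Gamma^B_\Phi$.

The bounds on size and degree are immediate. A rooting extends by making the new nodes children of their links and placing them last. The extension cannot decrease $\mu_{r_0}$, because it only adds non-terminal nodes and edges. Assertions (2) and (3) now follow from Lemma 10 and Claim 15. ∎

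**Lemma 16.** *Fix positive integers $d,r,t$ and a real $\varepsilon>0$. Given an $n$-node linked graph $\Gamma$ of maximum degree at most $d$, one can construct in polynomial time a linked graph $G$ of maximum degree $O(1)$, whose links are copies of links of $\Gamma$, such that*

1. *if $\Gamma$ has a $k$-rooting, then so does $G$;*
2. *if $\mu_r(\Gamma)\ge\varepsilon n$, then every $k$-coloring of $G$ contains a monochromatic $2r$-short subdivision of $K_t$.*

*Proof.* At most $rd^r$ paths of length between 1 and $r$ start at any node of $\Gamma$. Put $L=rd^r+1$. Greedily choose a labeling $\varphi:W\to[L]$ in which distinct terminals at distance at most $r$ have distinct labels. Let $q$ be given by Theorem 8 for $\delta=\varepsilon/(kL)$ and $T=t^2$.

Create a terminal $(w,j)$ for every $w\in W$ and $j\in[q]$. For each tuple $\sigma\in[q]^L$, take a new copy $\Gamma_\sigma$ of $\Gamma$, and identify each of its terminals $w$ with $(w,\sigma_{\varphi(w)})$. The resulting graph $G$ is simple and has maximum degree at most $dq^L$. Assertion (1) is Observation 9(2).

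For (2), fix a $k$-coloring of $G$. Each of the $q^L$ copies has at least $\varepsilon n$ conflicts of length at most $r$, whereas $\Gamma$ has at most $Ln$ paths of length between 1 and $r$. By averaging, there are such a path $P$ and a color $i$ for which $P$ is a conflict of color $i$ in at least $\delta q^L$ copies.

Let $w,w'$ be the ends of $P$. Since $\varphi(w)\ne\varphi(w')$, each pair $(j,j')\in[q]^2$ equals $(\sigma_{\varphi(w)},\sigma_{\varphi(w')})$ for exactly $q^{L-2}$ tuples $\sigma$. Hence, for at least $\delta q^2$ pairs $(j,j')$, a copy of $P$ of color $i$ joins $(w,j)$ to $(w',j')$. Choose one such copy for each pair. The chosen paths lie in different copies of $\Gamma$ and have no terminal as an inner node, so they are internally disjoint.

By Theorem 8, their union contains a subdivision of $K_{t^2,t^2}$ in which each edge is replaced by a path of length at most $r$. The graph $K_{t^2,t^2}$ contains $K_t$ with every edge subdivided once. This gives the required subdivision in color $i$. ∎

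*Proof of Theorem 4.* We reduce from Theorem 7(2) and take $r=2r_0$. By Lemma 14, there is a constant $\varepsilon>0$ such that $\operatorname{unsat}(\Phi)\ge\varepsilon_0m$ implies

$$
\mu_{r_0}(\Gamma_\Phi^B)\ge\varepsilon\,|V(\Gamma_\Phi^B)|.
$$

Apply Lemma 16 to $\Gamma^B_\Phi$, with length parameter $r_0$, to obtain a graph $G$ of bounded maximum degree.

If $\Phi$ is satisfiable, then $G$ has a $k$-rooting, and all its links are copies of $B$. By Observation 9(1), $G$ is a Yes-instance.

Suppose instead that $\operatorname{unsat}(\Phi)\ge\varepsilon_0m$. Given a cover $E_1,\dots,E_k$ of $E(G)$, color each edge by the index of a set containing it. By Lemma 16(2), some $E_i$ contains an $r$-short subdivision of $K_t$. So $G$ is a No-instance.

Finally, let $\mathcal F$ be nowhere dense and contain all $B$-forests. Since $r$ does not depend on $t$, we can choose $t$ such that no member of $\mathcal F$ contains an $r$-short subdivision of $K_t$. Then $P_{\mathcal F,k}$ distinguishes the two cases. ∎

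*Proof of Theorem 3.* By (c), some $B\in\mathcal F$ contains a cycle. By (b), every $B$-forest belongs to $\mathcal F$. By (a), Theorem 4 applies. ∎

*Proof of Corollary 5.* If no member of $\mathcal F$ has an edge, the problem is trivial. Otherwise $K_2\in\mathcal F$. Then $\mathcal F$ contains all trees, by taking 1-sums, and all forests, by taking induced subgraphs. If it contains nothing else, matroid partitioning [3] solves the problem in polynomial time. Otherwise Theorem 3 applies. ∎

*Proof of Corollary 6.* The uncrossed number is at least the thickness and at most the outerthickness [1, 7]. Apply Theorem 4 with $B=K_3$ and $t=5$. Yes-instances have outerthickness at most $k$, and No-instances have thickness greater than $k$. ∎

## 5 Concluding Remarks

Theorem 7(2), which rests on the PCP theorem, is needed only for the degree bound. To avoid it, modify Lemma 16 by identifying the terminal $w$ of $\Gamma_\sigma$ with a node $(\varphi(w),\sigma_{\varphi(w)})$. For $r\ge2$ the graph remains simple, because terminals with a common neighbor have distinct labels. Now $\mu_r(\Gamma)\ge1$ suffices: in at least $q^L/(kL^2)$ copies, a short conflict has the same color and the same two end labels, and the proof concludes with $\delta=1/(kL^2)$.

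This variant produces $O(m)$ nodes. Under the Exponential Time Hypothesis, our formulas admit no $2^{o(m)}$-time satisfiability algorithm, by the sparsification lemma [9] and the usual splitting of variables. Under that hypothesis, therefore, no problem in Theorem 3 can be solved in time $2^{o(n)}$ on general $n$-node graphs. For outerthickness this is tight: Yes-instances have $O(n)$ edges, so exhaustive search takes time $2^{O(n)}$.

For $k=2$ and $B=K_3$, the No-case of Theorem 4 cannot be extended to covers by three sets. A triangular forest on $n$ nodes has at most $3(n-1)/2$ edges. By the arboricity theorem of Nash-Williams [14], a union of two triangular forests is thus a union of three forests.

We have not classified the minor-closed classes that omit some triangular forest. They include the polynomial-time cases of forests and pseudoforests, and we leave open which others are tractable. We also leave open the least maximum degree for which recognizing outerthickness two is NP-hard.
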